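# A short proof of the sum-rank Roos bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Lobillo, Neri and Wachter-Zeh proved a Roos bound for cyclic-skew-cyclic codes in the sum-rank metric. Their proof uses linearized Reed–Solomon codes, two lemmas on ranks of block matrices, and a reduction to the Hamming metric. We give a one-page proof, over arbitrary fields, that uses none of these. It applies one observation twice: a run of zeros followed by a nonzero term forces shifts of a sequence to be linearly independent. The same argument gives their Hartmann–Tzeng bound and their two product bounds.

## 1. The theorem

We fix the following data.

- $L/K$ is a cyclic Galois extension of degree $m$, and $\sigma$ generates its Galois group.
- $\beta\in L$ is a normal element: $\beta,\sigma(\beta),\dots,\sigma^{m-1}(\beta)$ is a $K$-basis of $L$.
- $a\in K$ is a primitive $\ell$-th root of unity, $\gcd(\ell,m)=1$, and $n=\ell m$.
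- $F\subseteq L$ is a subfield with $\sigma(F)=F$, and $E=F\cap K$.
- $b$ is an integer.

This includes the setting of [1, Section 4]. There the condition $\gcd(\ell,m)=1$ is imposed just before Lemma 4.1 and is not repeated in the theorem. Section 5 below shows that the theorem is false without it.

A *word* $c\in F^n$ has entries $c_{h,t}$, where $0\le h<\ell$ indexes the blocks and $0\le t<m$. Its *sum-rank weight* is
$$
\operatorname{wt}(c)=\sum_{h=0}^{\ell-1}\dim_E\langle c_{h,0},\dots,c_{h,m-1}\rangle_E .
$$
Identify $c$ with $\sum_{h,t}c_{h,t}x^hz^t$ in the ring $F[x][z;\sigma]/(x^\ell-1,z^m-1)$, where $x$ is central and $z\lambda=\sigma(\lambda)z$ for $\lambda\in F$. A *cyclic-skew-cyclic code* is a left ideal $C$ of this ring [2]. Its minimum distance $d_{\rm srk}(C)$ is the least weight of a nonzero codeword.

For $\alpha\in K$ with $\alpha^\ell=1$ and $y\in L$, put
$$
c[\alpha,y]=\sum_{h,t}c_{h,t}\,\alpha^h\sigma^t(y).
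$$
We say that $c$ *vanishes at* $(\alpha,y)$ if this is zero. The *defining set* $T_C$ consists of the pairs $(\alpha,y)$ with $y\ne0$ at which every codeword vanishes.

This agrees with the definition in [1, 2]. That definition takes a generator $g$ of $C$, substitutes $x=\alpha$, and requires remainder zero on right division by $z-\sigma(y)/y$. The remainder of $z^t$ is $\sigma^t(y)/y$, so the remainder of $g$ is $g[\alpha,y]/y$. Moreover, the words vanishing at $(\alpha,y)$ form a left ideal, because
$$
(xc)[\alpha,y]=\alpha\,c[\alpha,y],\qquad (zc)[\alpha,y]=\sigma(c[\alpha,y]). \tag{1}
$$
So $g$ vanishes there exactly when every codeword does.

For $u\in\mathbb Z$, write $P_u=(a^{b+u},\sigma^u(\beta))$.

**Theorem 1 (sum-rank Roos bound).** *Let $s$, $\delta$ and $k_0<\dots<k_r$ be integers with $\gcd(n,s)=1$ and $k_r-k_0\le\delta+r-2$. If a nonzero word $c$ vanishes at*
$$
P_{si+k_j}\qquad(0\le i\le\delta-2,\ \ 0\le j\le r),
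$$
*then $\operatorname{wt}(c)\ge\delta+r$. In particular, if the defining set of a cyclic-skew-cyclic code $C$ contains these pairs, then $d_{\rm srk}(C)\ge\delta+r$.*

The last sentence is the main result of [1], Theorem 4.4.

## 2. Previous proofs and what is new

**Previous proofs.** The case $m=1$, the Hamming metric, is due to Roos [3]; see also van Lint and Wilson [4]. The case $\ell=1$, the rank metric, is due to Alfarano, Lobillo and Neri [5]. The case $r=0$ is the sum-rank BCH bound of Martínez-Peñas [2].

The only proof of the full theorem that I know of is the one in [1]. It has four ingredients:

1. The theorem that linearized Reed–Solomon codes are MDS, from [6].
2. A consequence for the rank of a block Moore–Vandermonde matrix with missing rows [1, Lemma 4.1].
3. An induction on a chain of row spaces, giving the rank of a stack of twisted copies of that matrix [1, Lemma 4.2].
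4. The theorem that sum-rank distance is the minimum of Hamming distances over all block-diagonal changes of basis [7, Theorem 3]. The parity-check argument is repeated after such a change of basis.

Later work in the rank metric also rests on matrix rank lemmas. Muñoz [8] avoids ingredient 4 when $\ell=1$, but quotes the rank lemma of [5]. Ou-azzou, Horlemann and Aydin [9] use a rank lemma to treat skew polycyclic codes. Micheli and Papikian [10] prove a rank-BCH bound from a nondegeneracy theorem for Moore matrices. A different approach to rank-metric bounds, through products of codes, is that of Martínez-Peñas and Pellikaan [11].

**What is new.** The contribution is a proof of Theorem 1 that neither cites nor reproves ingredients 1–4. Beyond elementary linear algebra and counting roots of a polynomial, it uses only the Chinese remainder theorem and Dedekind's lemma: *distinct automorphisms of a field $L$ are linearly independent over $L$* [12, Ch. VI, §4]. These two facts serve only to show that a nonzero word has a nonzero syndrome sequence.

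The saving comes from bounding the weight below by the dimension of a space of sequences. This needs only a spanning set, so no Moore–Vandermonde minor has to be shown nonzero. The dimension is then bounded below by triangularity.

Section 4 uses the same argument to prove the Hartmann–Tzeng bound [1, Theorem 4.5], whose proof is omitted in [1]. It also proves the product bounds [1, Theorems 6.2 and 6.3], without their hypothesis that the cyclic generator polynomial lies in $E[x]$.

**Credit for ideas.** Bounding a Hamming weight by the linear complexity of a Fourier transform is the method of Blahut [13] and of Massey and Schaub [14, 15]. I claim no novelty for the case $m=1$. The triangularity in Lemma 2 is the principle behind the shift bound [4], which was adapted to the rank metric in [16]. Formula (2) below is the blockwise form of the syndrome decomposition used in Gabidulin's decoder [17]. That each gap among the $k_j$ costs at most one dimension is also used in [4] and [1].

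## 3. The proof

A *sequence* is a function $f:\mathbb Z\to L$ with $f(u+n)=f(u)$ for all $u$. Sequences form an $L$-vector space. For $k\in\mathbb Z$, define the *shift* $\tau^kf$ by
$$
(\tau^kf)(u)=\sigma^{-k}\bigl(f(u+k)\bigr).
$$
The map $\tau^k$ is additive, and $\tau^k(\lambda f)=\sigma^{-k}(\lambda)\,\tau^kf$ for $\lambda\in L$. The sequence $\tau^kf$ vanishes at $u$ exactly when $f$ vanishes at $u+k$.

**Lemma 2.** *Let $f$ be a sequence, let $u,s\in\mathbb Z$, and let $d\ge0$. Suppose that $f(u+is)=0$ for $0\le i<d$, but not for all $i\in\mathbb Z$. Then $f,\tau^sf,\dots,\tau^{ds}f$ are linearly independent.*

*Proof.* By periodicity there is a least $e\ge0$ with $f(u+es)\ne0$, and $e\ge d$. Let $0\le j\le d$. At the point $u+(e-j)s$, the sequence $\tau^{js}f$ is nonzero, while $\tau^{is}f$ vanishes for $0\le i<j$. So no member of the list is a linear combination of earlier ones. ∎

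**Lemma 3.** *Let $c$ be a nonzero word. Its syndrome sequence*
$$
S(u)=c[a^{b+u},\sigma^u(\beta)]
$$
*is nonzero. It lies in a space $V$ of sequences that is closed under shifts and has $\dim_LV\le\operatorname{wt}(c)$.*

*Proof.* Suppose that $S=0$. Since $\gcd(\ell,m)=1$, the Chinese remainder theorem gives $c[a^i,\sigma^j(\beta)]=0$ for all $i,j$. By $K$-linearity, $c[a^i,y]=0$ for all $i$ and all $y\in L$. For fixed $y$, the polynomial $\sum_h\bigl(\sum_tc_{h,t}\sigma^t(y)\bigr)X^h$ therefore has $\ell$ distinct roots and degree less than $\ell$. Hence $\sum_tc_{h,t}\sigma^t(y)=0$ for all $h$ and $y$. Dedekind's lemma gives $c=0$, a contradiction.

To construct $V$, choose for each $h$ an $E$-basis $(\gamma_{h,p})_p$ of the span of block $h$. There are $\operatorname{wt}(c)$ pairs $(h,p)$ in all. Write $c_{h,t}=\sum_p\gamma_{h,p}\,\varepsilon_{h,p,t}$ with $\varepsilon_{h,p,t}\in E$, and put
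$$
y_{h,p}=\sum_t\varepsilon_{h,p,t}\,\sigma^t(\beta),\qquad g_{h,p}(u)=a^{(b+u)h}\,\sigma^u(y_{h,p}).
$$
Since $\sigma$ fixes $a$ and every element of $E$,
$$
S=\sum_{h,p}\gamma_{h,p}\,g_{h,p}\qquad\text{and}\qquad \tau^kg_{h,p}=a^{kh}g_{h,p}. \tag{2}
$$
Take $V$ to be the $L$-span of the $g_{h,p}$. ∎

**Proof of Theorem 1.** Note that $\delta\ge2$, because $r\le k_r-k_0\le\delta+r-2$. Take $S$ and $V$ from Lemma 3. The hypothesis says that the $\delta-1$ sequences
$$
S,\ \tau^sS,\ \dots,\ \tau^{(\delta-2)s}S \tag{3}
$$
all vanish at $k_0,\dots,k_r$.

*These sequences are linearly independent.* We have $S(k_0+is)=0$ for $0\le i\le\delta-2$. This does not hold for all $i$, since $S\neq0$ and $k_0+s\mathbb Z$ meets every residue class modulo $n$. So Lemma 2 applies with $u=k_0$ and $d=\delta-2$.

*Now fill the gaps.* The $\delta+r-1$ consecutive integers
$$
k_0,\ k_0+1,\ \dots,\ k_0+\delta+r-2
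$$
consist of $k_0,\dots,k_r$ and $\delta-2$ others. Vanishing at those others imposes $\delta-2$ homogeneous linear conditions. Hence some nontrivial linear combination $f$ of the $\delta-1$ sequences (3) vanishes on the whole interval. We have $f\in V$, and $f\ne0$ by independence.

By Lemma 2 with step $1$, the elements $f,\tau f,\dots,\tau^{\delta+r-1}f$ of $V$ are linearly independent. Therefore
$$
\operatorname{wt}(c)\ge\dim_LV\ge\delta+r. \qquad ∎
$$

## 4. The other bounds of [1]

The next statement contains [1, Theorem 4.5]. For $m=1$ it is the bound of Hartmann and Tzeng [18], as extended by Roos [19].

**Theorem 4 (sum-rank Hartmann–Tzeng bound).** *Let $\delta,t_1,t_2$ and $r\ge0$ be integers with $\gcd(n,t_1)=1$ and $\gcd(n,t_2)<\delta$. If a nonzero word $c$ vanishes at*
$$
P_{it_1+jt_2}\qquad(0\le i\le\delta-2,\ \ 0\le j\le r),
$$
*then $\operatorname{wt}(c)\ge\delta+r$.*

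*Proof.* Take $S$ and $V$ from Lemma 3, and put $q=\gcd(n,t_2)$. Since $q\le\delta-1$ and $t_1$ is coprime to $q$, the integers $it_1$ with $0\le i\le\delta-2$ represent every class modulo $q$. The corresponding progressions $it_1+t_2\mathbb Z$ thus cover every class modulo $n$, so $S$ is not identically zero on one of them. Lemma 2, applied to that progression, shows that
$$
S,\ \tau^{t_2}S,\ \dots,\ \tau^{rt_2}S
$$
are linearly independent.

These $r+1$ sequences vanish at $it_1$ for $0\le i\le\delta-2$. Some nonzero combination $f\in V$ of them also vanishes at the $r$ points $it_1$ with $\delta-1\le i\le\delta+r-2$. Since $\gcd(n,t_1)=1$, Lemma 2 applies to $f$ with $u=0$, step $t_1$ and $d=\delta+r-1$. It gives $\operatorname{wt}(c)\ge\dim_LV\ge\delta+r$. ∎

**Corollary 5 (product bounds).** *Let $C_1\subseteq F[x]/(x^\ell-1)$ be a nonzero cyclic code with generator $f_1$ and minimum Hamming distance $d_1$. Let $C_2\subseteq F[z;\sigma]/(z^m-1)$ be a nonzero skew-cyclic code with generator $f_2=\sum_tf_{2,t}z^t$ and minimum rank distance $d_2$ over $E$. Take parameters as in Theorem 1 or Theorem 4. Suppose that each pair $(\alpha,y)$ listed in that theorem satisfies*
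$$
f_1(\alpha)=0\qquad\text{or}\qquad\sum_tf_{2,t}\,\sigma^t(y)=0.
$$
*Then $d_1d_2\ge\delta+r$.*

*Proof.* Choose nonzero words $v\in C_1$ and $w\in C_2$ of minimum weight, and put $c_{h,t}=v_hw_t$. This word has $d_1$ nonzero blocks, each of rank $d_2$, so $\operatorname{wt}(c)=d_1d_2$. Also
$$
c[\alpha,y]=\Bigl(\sum_hv_h\alpha^h\Bigr)\Bigl(\sum_tw_t\,\sigma^t(y)\Bigr).
$$
Since $v$ is a multiple of $f_1$ and $w$ is a left multiple of $f_2$, one of the two factors vanishes at each listed pair, by (1). Apply the relevant theorem to $c$. ∎

## 5. Coprimality is necessary

Suppose that $\gcd(\ell,m)>1$, and take $F=L$ and $E=K$. There are only $\operatorname{lcm}(\ell,m)<n$ distinct pairs $P_u$, and each imposes one linear condition on $L^n$. By (1), the words vanishing at all of them form a nonzero cyclic-skew-cyclic code. With $s=1$ and $r=0$, this code satisfies the remaining hypotheses of Theorem 1 for every $\delta\ge2$. The conclusion fails for $\delta>n$.

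Requiring the listed pairs to be distinct does not repair this. Take $K=\mathbb F_3$ and $L=K(\iota)$ with $\iota^2=-1$, and let $\ell=m=2$, $a=-1$, $\beta=1+\iota$ and $b=0$. The word $c=(1,1\mid\iota,-\iota)$ has weight $2$, and
$$
c[\alpha,y]=y+\sigma(y)+\alpha\iota\,\bigl(y-\sigma(y)\bigr).
$$
It vanishes at $P_0=(1,1+\iota)$ and at $P_1=(-1,1-\iota)$. The bound with $s=1$, $r=k_0=0$ and $\delta=3$ would require weight at least $3$.

## References

Theorem numbers for [1] refer to its arXiv version.

[1] G. N. Alfarano, F. J. Lobillo, A. Neri, A. Wachter-Zeh, *Sum-rank product codes and bounds on the minimum distance*, Finite Fields Appl. 80 (2022), 102013. arXiv:2105.15086.

[2] U. Martínez-Peñas, *Sum-rank BCH codes and cyclic-skew-cyclic codes*, IEEE Trans. Inform. Theory 67 (2021). arXiv:2009.04949.

[3] C. Roos, *A new lower bound for the minimum distance of a cyclic code*, IEEE Trans. Inform. Theory 29 (1983), 330–332.

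[4] J. H. van Lint, R. M. Wilson, *On the minimum distance of cyclic codes*, IEEE Trans. Inform. Theory 32 (1986), 23–40.

[5] G. N. Alfarano, F. J. Lobillo, A. Neri, *Roos bound for skew cyclic codes in Hamming and rank metric*, Finite Fields Appl. 69 (2021). arXiv:2002.02327.

[6] U. Martínez-Peñas, *Skew and linearized Reed–Solomon codes and maximum sum rank distance codes over any division ring*, J. Algebra 504 (2018), 587–612.

[7] U. Martínez-Peñas, *Theory of supports for linear codes endowed with the sum-rank metric*, Des. Codes Cryptogr. 87 (2019), 2295–2320.

[8] J. M. Muñoz, *Decoding up to Hartmann–Tzeng and Roos bounds for rank codes*, arXiv:2409.05534.

[9] H. Ou-azzou, A.-L. Horlemann, N. Aydin, *Bounds and equivalence of skew polycyclic codes over finite fields*, arXiv:2507.17571.

[10] G. Micheli, M. Papikian, *Skew cyclic codes through Drinfeld modules*, arXiv:2609.32906.

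[11] U. Martínez-Peñas, R. Pellikaan, *Rank error-correcting pairs*, arXiv:1512.08144.

[12] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[13] R. E. Blahut, *Transform techniques for error control codes*, IBM J. Res. Develop. 23 (1979), 299–315.

[14] J. L. Massey, T. Schaub, *Linear complexity in coding theory*, in Coding Theory and Applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 19–32.

[15] T. Schaub, *A Linear Complexity Approach to Cyclic Codes*, Diss. ETH No. 8730, Zürich, 1988.

[16] U. Martínez-Peñas, *On the roots and minimum rank distance of skew cyclic codes*, arXiv:1511.09329. See [10] for a correction to the hypotheses of some of its bounds.

[17] E. M. Gabidulin, *Theory of codes with maximum rank distance*, Probl. Inf. Transm. 21 (1985), 1–12.

[18] C. R. P. Hartmann, K. K. Tzeng, *Generalizations of the BCH bound*, Information and Control 20 (1972), 489–498.

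[19] C. Roos, *A generalization of the BCH bound for cyclic codes, including the Hartmann–Tzeng bound*, J. Combin. Theory Ser. A 33 (1982), 229–232.
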